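\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\theoremstyle{definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{sett}[thm]{Setting}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spm}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\sO}{\mathcal O}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\fm}{\mathfrak m}
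\newcommand{\fP}{\mathfrak P}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fW}{\mathfrak W}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}

\begin{document}
\title[Fundamental groups of non-algebraic rigid spaces]{Symmetric differentials and the finite presentation of fundamental groups of non-algebraic rigid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fX$ be a smooth proper formal scheme, not necessarily algebraizable, over the integers of an algebraically closed non-archimedean field of residue characteristic $p$. Suppose that no non-zero symmetric differential on the special fiber vanishes along a divisor. We prove that the \'etale fundamental group of the rigid generic fiber is topologically finitely presented. For these spaces this confirms an expectation recorded by Achinger, H\"ubner, Lara and Stix. The main step is to show that the kernel of the specialization map is a pro-$p$ group. In characteristic zero we also obtain finite generation for spaces fibered over a projective variety with one fiber of this kind.
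\end{abstract}
\maketitle

\section*{Introduction}

Let $C$ be a complete algebraically closed non-archimedean field of residue characteristic $p>0$, and let $X$ be a connected smooth proper rigid space over $C$. If $X$ is algebraic, its \'etale fundamental group $\pi_1(X)$ is finitely generated by a theorem of Grothendieck \cite[X, 2.9]{SGA1}. It is even finitely presented, by work of H.~Esnault, M.~Shusterman and V.~Srinivas \cite{ESS} and of M.~Lara, V.~Srinivas and J.~Stix \cite{LSS}.

For an arbitrary $X$ over $\mathbb C_p$, P.~Scholze proved that the groups $H^i(X,\mathbb Z/n)$ are finite \cite{Sch}. It is expected that $\pi_1(X)$ is finitely generated, and perhaps finitely presented. This question is recorded by P.~Achinger, K.~H\"ubner, M.~Lara and J.~Stix \cite[Introduction]{AHLS}, who learned it from B.~Zavyalov. They prove that the \emph{tame} quotient of $\pi_1(X)$ is finitely generated, and that it is finitely presented when $X$ has a suitable semistable model. For the whole group they leave the non-algebraic case open. Grothendieck's proof cuts $X$ down to a curve, and a non-algebraic space need not contain a curve.

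The difficulty is already present when $X$ is the generic fiber of a smooth proper formal scheme $\fX$, with special fiber $X_0$. There is then a surjective \emph{specialization map}
\[
\spe\colon\pi_1(X)\longrightarrow\pi_1(X_0).
\]
Its target is finitely presented, but its kernel, which accounts for the covers that are wildly ramified along $X_0$, can be very large. One cannot in general deform $X$ to an algebraic variety either: A.~Petrov has shown that such an $X$ may violate Hodge symmetry \cite{Pet}.

We answer both parts of the question under the following condition on the special fiber.
\begin{itemize}
\item[(S)] \emph{For every $n\geq1$, no non-zero section of $\Sym^n\Omega^1_{X_0}$ vanishes along a divisor.}
\end{itemize}

\begin{mainthm}[cf.~\ref{presentation}]\label{I}
Let $\fX$ be a connected smooth proper formal scheme over $\sO_C$ whose special fiber satisfies \textup{(S)}. Then $\pi_1(X)$ is finitely presented.
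\end{mainthm}

Condition (S) holds whenever $X_0$ is projective and $\mu_{\max}(\Omega^1_{X_0})\leq0$ (cf.~\ref{examples}). So Theorem~\ref{I} applies to every formal lift of a projective variety with numerically trivial canonical class and semistable tangent bundle. It also applies when $X_0$ has no symmetric differentials, whatever its Kodaira dimension. There is no restriction on $p$ or on the dimension, and the deformations of $X_0$ may be obstructed. We do not settle the question for all smooth proper rigid spaces.

\bigbreak
The proof has two parts:
\begin{enumerate}[label=(\Alph*)]
\item a structure theorem for the kernel of $\spe$, which turns the problem into a cohomological one;
\item a bound for the cohomology of $X$ which is linear in the rank of the coefficients.
\end{enumerate}
Part (A) is the following result.

\begin{mainthm}[cf.~\ref{kernel}]\label{II}
If $X_0$ satisfies \textup{(S)}, then the kernel of $\spe$ is a pro-$p$ group.
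\end{mainthm}

To prove it, we restrict a $G$-cover of $X$ to the smallest tube around the diagonal over which it does not split. There it reduces to a family of \'etale torsors on the tangent spaces of $X_0$. Their monodromy groups are $p$-subgroups of $G$, and they can only change where a symmetric differential vanishes. Under (S) they are therefore constant in codimension one, and this produces a normal $p$-subgroup of $G$.

The use of tubes around the diagonal, and of the resulting torsors on the tangent bundle, comes from the ramification theory of A.~Abbes and T.~Saito \cite{AS,Sai}. We need these torsors at the points where the components of the special fiber of the cover meet, and we construct them directly. Over $\mathbb C$, symmetric differentials were related to linear representations of the fundamental group by Y.~Brunebarbe, B.~Klingler and B.~Totaro \cite{BKT}.

Part (B) does not need (S).

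\begin{mainthm}[cf.~\ref{linear}]\label{III}
Let $\fX$ be a connected smooth proper formal scheme over $\sO_C$. There is a constant $c$ such that $\dim H^i(X,\LL)\leq c\cdot\rk\LL$ for every $i$ and every $\F_p$-local system $\LL$ on $X_0$.
\end{mainthm}

This rests on a version with coefficients of the semicontinuity theorem of B.~Bhatt, M.~Morrow and P.~Scholze \cite{BMS}. As in \cite{ESS}, we pass from such bounds to finite presentation by A.~Lubotzky's criterion \cite{Lub}.

As an application we treat spaces which may themselves have bad reduction and many symmetric differentials.

\begin{mainthm}[cf.~\ref{fibration}]\label{IV}
Assume that $C$ has characteristic $0$. Let $f\colon X\to S$ be a surjective morphism from a connected smooth proper rigid space to a projective variety. Suppose that $f$ is smooth over some smooth point $s\in S(C)$, and that a connected component of $f^{-1}(s)$ has a model as in Theorem~\ref{I}. Then $\pi_1(X)$ is finitely generated.
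\end{mainthm}

\section*{Notations and Conventions}

\begin{enumerate}
\item We write $\sO_C$ for the valuation ring of $C$, $\fm$ for its maximal ideal and $k$ for its residue field. We fix a non-zero $\varpi\in\fm$. The generic and special fibers of a formal scheme $\fX$ are $X$ and $X_0$, and likewise for other letters. Base points are omitted. Finite generation and finite presentation are meant in the category of profinite groups.

\item Let $B$ be a reduced equidimensional affinoid $C$-algebra. Let $B^\circ$ be the unit ball of its supremum norm, and put $\tilde B=B^\circ/\fm B^\circ$. The norm takes values in $|C|$, the ring $B^\circ$ is topologically of finite type, and $\tilde B$ is reduced and equidimensional of dimension $\dim B$. A finite map $B\to B'$ of such algebras induces a finite map $B^\circ\to B'^\circ$. The formation of $B^\circ$ commutes with Zariski localization on $\Spec\tilde B$, with adjoining variables, and with extension of $C$. See \cite[Chapters 6 and 7]{BGR}.

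\item For $B$ as in (2), the \emph{tube} of a closed point of $\Spec\tilde B$ is the open subspace of $\Spm B$ formed by the points which reduce to it. It is non-empty and connected \cite[Satz 6.1]{Bos}.

\item A section of a finite \'etale cover of a compact analytic space, given over a compact analytic domain or over a Zariski closed subspace, extends to a neighborhood in the Berkovich space \cite[\S4.3]{Ber}.

\item The tangent bundle of $X_0$ is $TX_0=\Spec\Sym\Omega^1_{X_0}$. Thus symmetric differentials are the functions on $TX_0$ which are homogeneous along the fibers.
\end{enumerate}

\section{The kernel of the specialization map}

\subsection{Models of covers}

\begin{sett}\label{setting}
Let $\fX$ be a connected smooth proper formal scheme of relative dimension $d$ over $\sO_C$. Let $\pi\colon Y\to X$ be a connected finite \'etale Galois cover with group $G$.

A \emph{chart} is an affine open $\fU=\Spf R$ of $\fX$ with \'etale coordinates $t=(t_1,\dots,t_d)$. Over a chart we write $\pi^{-1}(U)=\Spm B$. The formal schemes $\Spf B^\circ$ glue to a formal scheme $\fY$ with an action of $G$ and a finite map $\pi\colon\fY\to\fX$. Its special fiber $Y_0$ is reduced, and every irreducible component of $Y_0$ surjects onto $X_0$.
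\end{sett}

\begin{lem}\label{free}
Let $\Spm B_2\to\Spm B_1$ be a $G$-torsor of reduced equidimensional affinoids.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If the torsor is trivial over the tube of a closed point $x\in\Spec\tilde B_1$, then $G$ acts freely on the points of $\Spec\tilde B_2$ above $x$.
\item If $G$ acts freely on the closed points of $\Spec\tilde B_2$, then $\Spf B_2^\circ\to\Spf B_1^\circ$ is a finite \'etale $G$-torsor.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Convention (3), the tubes of the points above $x$ are the connected components of the preimage of the tube of $x$. The components of a trivial torsor over a connected space are permuted freely.

(ii) Every maximal ideal of $B_2^\circ$ contains $\fm$. Hence for $g\neq1$ the elements $gf-f$, with $f\in B_2^\circ$, generate the unit ideal. By \cite[Theorem 1.3]{CHR}, a ring with this property is a Galois extension of its ring of invariants. Here the ring of invariants is $B_1^\circ$.
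\end{proof}

\begin{lem}\label{inertia}
The stabilizer in $G$ of a general closed point of an irreducible component of $Y_0$ is a $p$-group.
\end{lem}

\begin{proof}
An element which fixes a general point of the component fixes the component pointwise. Suppose that such an element $g$ has prime order $\ell\neq p$. Choose a non-empty affine open $\Spf B_1^\circ$ of $\fY$ whose special fiber lies in the component. It is stable under $g$, and $g$ acts trivially on the reduced ring $\tilde B_1$.

Since $g$ acts freely on $Y$, it has an eigenvector $f\in B_1$ whose eigenvalue $\zeta$ is a primitive $\ell$-th root of unity. We may scale $f$ to have norm $1$. Then $gf-f=(\zeta-1)f$ has norm $1$, a contradiction.
\end{proof}

\begin{lem}\label{connected}
If $\Sigma\subset X_0$ is closed of codimension at least $2$, then $Y_0\setminus\pi^{-1}(\Sigma)$ is connected.
\end{lem}

\begin{proof}
Let $\fU=\Spf R$ be a chart which meets $\Sigma$. The ideal of $\Sigma$ in $R/\fm R$ contains a regular sequence of length $2$. By the fibral criterion \cite[11.3.8]{EGA}, any lift of it is a regular sequence in $R/\varpi^n$, for every $n$. It follows that $\Gamma(\fU\setminus\Sigma,\sO)=R$. Now $B$ is a direct summand of a finite free $R[1/\varpi]$-module. So every section of $\pi_*\sO_Y$ over the generic fiber of $\fU\setminus\Sigma$ extends uniquely to $U$.

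An idempotent function on $Y_0\setminus\pi^{-1}(\Sigma)$ lifts to $\fY\setminus\pi^{-1}(\Sigma)$. By the above it extends to an idempotent function on $Y$, which is $0$ or $1$.
\end{proof}

\subsection{Tubes around the diagonal}

\begin{const}\label{tubes}
Let $a\in\fm$ be non-zero. Consider the functor which sends an $\sO_C$-flat formal scheme to the set of pairs of maps from it to $\fX$ that agree modulo $a$. It is represented by a formal scheme $\fT_a$, with two projections $p_1,p_2\colon\fT_a\to\fX$. Indeed, since the coordinates of a chart are \'etale, over a chart it is represented by $\Spf R\langle u_1,\dots,u_d\rangle$, with
\[
p_1^*f=f,\qquad p_2^*f=\sum_I\partial_t^{[I]}(f)\,a^{|I|}u^I.
\]
Here the $\partial_t^{[I]}$ are the divided derivatives. We have $(p_2^*f-p_1^*f)/a\equiv\sum_i(\partial f/\partial t_i)u_i$ modulo $\fm$. Therefore $u_i\mapsto dt_i$ identifies the special fiber of $\fT_a$ with $TX_0$. On the special fiber both $p_1$ and $p_2$ are the bundle projection.

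Put
\[
\fW_a=\fY\times_{\fX,p_1}\fT_a,\qquad P_a=W_a\times_{p_2,X}Y.
\]
Over a chart, $\fW_a=\Spf B^\circ\langle u\rangle$. The points of $P_a$ are the pairs $(y,y')$ of points of $Y$ with $\pi(y)\equiv\pi(y')$ modulo $a$. The action of $G$ on $y'$ makes $P_a\to W_a$ a $G$-torsor. Over the zero section $Y\subset W_a$ it has the section
\[
e\colon y\longmapsto(y,y).
\]
Both $Y$ and $W_a$ are connected. So $P_a$ is trivial if and only if $e$ extends to $W_a$, and the extension is then unique. If $|b|\leq|a|$, then $W_b$ is the domain $|u|\leq|b/a|$ of $W_a$, and $P_b$ is the restriction of $P_a$. We define the \emph{splitting radius} of $Y$ to be
\[
\rho=\sup\{\,|a| : P_a\text{ is trivial}\,\}.
\]
\end{const}

Let $x$ be a $C$-point of a chart. The tube of its reduction is an open unit polydisc with coordinates $t-t(x)$. We write $D(x,r)$ for the open polydisc of radius $r\leq1$ about $x$ in this tube.

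\begin{lem}\label{radius}
We have $0<\rho\leq1$, and the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The cover $Y$ is trivial over $D(x,\rho)$ for every $x\in X(C)$.
\item If $\rho=1$, then $\fY\to\fX$ is a finite \'etale $G$-torsor.
\item If $\rho=|a|<1$, then $P_a$ is not trivial.
\end{enumerate}
\end{lem}

\begin{proof}
The domains $W_b$ form a basis of neighborhoods of the zero section, and those with $|b|>|a|$ form a basis of neighborhoods of $W_a$. So Convention (4) gives $\rho>0$ and (iii).

Choose $y\in Y(C)$ above $x$. The map $p_2$ identifies the fiber of $W_b$ over $y$ with the closed polydisc of radius $|b|$ about $x$. For $|b|<\rho$ the extensions of $e$ give compatible sections of $Y$ over these polydiscs. This proves (i), and (ii) follows from (i) and \ref{free}.
\end{proof}

At the splitting radius the torsor has good reduction, however singular $\fY$ may be.

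\begin{prop}\label{extension}
If $\rho=|a|<1$, then $P_a\to W_a$ extends to a finite \'etale $G$-torsor $\fP\to\fW_a$.
\end{prop}

\begin{proof}
Over a chart write $P_a=\Spm Q$. The formal schemes $\Spf Q^\circ$ glue to a formal scheme $\fP$ over $\fW_a$. By \ref{free} (ii), it suffices to show that $G$ acts freely on the closed points of $\Spec\tilde Q$.

Since $Q$ is finite \'etale over $B\langle u\rangle$, the Taylor map $f(u)\mapsto f(u+v)$ extends uniquely to a ring homomorphism $Q\to Q[[v]]$ which lifts the identity. Its coefficients are $B$-linear operators $\partial^{[I]}$ on $Q$. They commute with $G$ and satisfy the Leibniz rule.

We claim that they preserve $Q^\circ$. Let $f\in Q^\circ$, and let $q$ be a $C$-point of $\Spm Q$. Write $(y,c)$ for its image in $W_a$, where $c\in\sO_C^d$. The map $p_2$ sends the open polydisc $\{y\}\times\{|u-c|<1\}$ onto $D(p_2(y,c),\rho)$. By \ref{radius} (i), $P_a$ has a section through $q$ over this polydisc. Along that section $f$ becomes the power series
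\[
\sum_I(\partial^{[I]}f)(q)\,(u-c)^I.
\]
This series is bounded by $1$ on the open unit polydisc, so its coefficients lie in $\sO_C$. The claim follows. In particular the $\partial^{[I]}$ act $\tilde B$-linearly on $\tilde Q$.

Now fix $g\neq1$ and a closed point $y\in\Spec\tilde B$. Let $J\subset\tilde Q$ be the ideal generated by the maximal ideal of $y$ and by the elements $gf-f$. Its zeros are the fixed points of $g$ above $y$. It is stable under all the $\partial^{[I]}$. Hence so is the kernel of the finite map
\[
k[u]\longrightarrow\tilde Q/J.
\]
An ideal of $k[u]$ which is stable under all divided derivatives is $(0)$ or $(1)$.

If the kernel were $(0)$, then by lying over $g$ would have a fixed point above $(y,0)$. But the tube of $(y,0)$ is covered by the $W_b$ with $|b|<\rho$, and the extensions of $e$ trivialize $P_a$ over it. This contradicts \ref{free} (i). So $J=(1)$, as required.
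\end{proof}

\subsection{Torsors on the tangent bundle}

In this subsection we assume that $\rho=|a|<1$. The special fiber of $\fP$ is a $G$-torsor
\[
P_0\longrightarrow Y_0\times_{X_0}TX_0,
\]
with a section $e$ over the zero section. For a closed point $y\in Y_0$ let $P_y$ be its fiber. This is a $G$-torsor over the tangent space of $X_0$ at $\pi(y)$. We denote by
\[
A_y\subset G
\]
the stabilizer of the connected component of $P_y$ which contains $e(y)$.

\begin{lem}\label{Ay}
The group $A_y$ fixes $y$, and $A_{gy}=gA_yg^{-1}$ for all $g\in G$.
\end{lem}

\begin{proof}
The map $(y,y')\mapsto y'$ reduces to a $G$-equivariant map $\beta\colon P_0\to Y_0$ with $\beta\circ e=\mathrm{id}$. Since $p_1=p_2$ on the special fiber, $\beta$ sends $P_y$ to the finite set $\pi^{-1}(\pi(y))$. So it sends the component of $e(y)$ to $y$. For $h\in A_y$ this gives $hy=\beta(h\,e(y))=y$.

The automorphism $\delta_g\colon(y,y')\mapsto(gy,gy')$ of $P_a$ extends to $\fP$. It satisfies $\delta_g\circ e=e\circ g$ and $\delta_g\circ h=(ghg^{-1})\circ\delta_g$ for $h\in G$. This gives the second assertion.
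\end{proof}

Symmetric differentials enter through Artin--Schreier theory.

\begin{lem}\label{AS}
Let $Z$ be a variety over $k$, let $\sE$ be a vector bundle on $Z$, and put $V=\Spec\Sym\sE$. Let $\chi\in H^1(V,\F_p)$. There are finitely many sections $s_j\in H^0(Z,\Sym^{n_j}\sE)$, with $n_j\geq1$, such that for every closed point $z\in Z$
\[
\chi|_{V_z}=0\iff s_j(z)=0\text{ for all }j.
\]
\end{lem}

\begin{proof}
Cover $Z$ by finitely many affine opens $Z_\alpha$. Over $Z_\alpha$ the class $\chi$ is represented by a function $f_\alpha$ on $V$, and on the overlaps $f_\alpha-f_\beta$ has the form $h^p-h$. Choose $m$ such that every $f_\alpha$ has degree less than $p^m$ along the fibers.

Let $f=\sum_nf_n$ be a function of degree less than $p^m$, written as the sum of its homogeneous parts. For $j$ prime to $p$ with $0<j<p^m$, put
\[
\sigma_j(f)=\sum_{i=0}^m(f_{jp^i})^{p^{m-i}}.
\]
This is additive in $f$ and homogeneous of degree $jp^m$. If $f=h^p-h$, then $h$ also has degree less than $p^m$, and the sum telescopes to $-h_{jp^m}=0$. Hence the $\sigma_j(f_\alpha)$ glue to a global section $s_j$. The same computation on the fiber $V_z$ shows that $s_j(z)=0$ if $\chi|_{V_z}=0$.

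Conversely, $f$ and $f_0+\sum_j\sigma_j(f)$ define the same Artin--Schreier class. The function $f_0$ is constant on $V_z$, so its class there is zero. Thus $\chi|_{V_z}=0$ if all the $s_j$ vanish at $z$.
\end{proof}

\begin{lem}\label{norm}
Assume \textup{(S)}. Let $\nu\colon Z\to X_0$ be a finite surjective map from a normal variety. Then the zero locus of a non-zero section $s$ of $\nu^*\Sym^n\Omega^1_{X_0}$, where $n\geq1$, has codimension at least $2$.
\end{lem}

\begin{proof}
Regard $s$ as a function on $Z\times_{X_0}TX_0$. Its norm to $TX_0$ is a non-zero homogeneous function, that is, a symmetric differential. Since $s$ divides its norm, the norm vanishes on the image of the zero locus of $s$. If $s$ vanished along a divisor $D$, the norm would vanish along the divisor $\nu(D)$.
\end{proof}

\begin{prop}\label{normal}
If $X_0$ satisfies \textup{(S)} and $\rho=|a|<1$, then $G$ has a non-trivial normal $p$-subgroup.
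\end{prop}

\begin{proof}
Let $Z$ be the normalization of an irreducible component of $Y_0$, and put $V=Z\times_{X_0}TX_0$. For a closed point $z\in Z$ with image $y$ in $Y_0$, we write $A_z=A_y$. Let $P_Z$ be the connected component of $P_0\times_{Y_0}Z$ which contains $e(Z)$, and let $A_Z\subset G$ be its stabilizer. Then $P_Z\to V$ is an $A_Z$-torsor, and $A_z\subset A_Z$ for all $z$.

The scheme $P_Z$ is normal, hence irreducible. Its generic fiber over $Z$ is thus connected, and it has a rational point, so it is geometrically connected. It follows that the general closed fiber is connected, which means that $A_z=A_Z$ for general $z$. By \ref{Ay} and \ref{inertia}, $A_Z$ is a $p$-group.

Suppose that $A_z\neq A_Z$. Then some surjection $\chi\colon A_Z\to\F_p$ kills $A_z$. The associated class in $H^1(V,\F_p)$ is zero on $V_z$ and non-zero on the general fiber. By \ref{AS}, $z$ is a zero of a non-zero section which depends only on $\chi$. There are finitely many $\chi$. So \ref{norm} shows that $A_z=A_Z$ outside a closed subset of $Z$ of codimension at least $2$.

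Let $\Sigma\subset X_0$ be the union of the images of these subsets, taken over all components of $Y_0$. On $Y_0\setminus\pi^{-1}(\Sigma)$ the function $y\mapsto A_y$ is constant along each irreducible component. By \ref{connected} it is constant, say with value $A$. Thus $A=A_Z$ for every $Z$, and $A$ is a $p$-group. It is normal in $G$ by \ref{Ay}.

It remains to see that $A\neq1$. Otherwise every $P_Z\to V$ is an isomorphism. The union of the images of the $P_Z$ is then a closed subset of $P_0$ which meets each $P_y$ exactly in the component of $e(y)$. Its translates under $G$ are disjoint and cover $P_0$. So it is open and closed, and it defines a section of $P_0$. This section lifts to $\fP$, and therefore $P_a$ is trivial. That contradicts \ref{radius} (iii).
\end{proof}

\subsection{The specialization map}

A finite \'etale cover of $X_0$ lifts uniquely to $\fX$, and passing to the generic fiber defines $\spe\colon\pi_1(X)\to\pi_1(X_0)$. A connected smooth formal scheme has connected generic fiber, so $\spe$ is surjective.

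\begin{thm}\label{kernel}
If $X_0$ satisfies \textup{(S)}, then the kernel of $\spe$ is a pro-$p$ group.
\end{thm}

\begin{proof}
Let $Y\to X$ be as in \ref{setting}, and assume first that $G$ has no non-trivial normal $p$-subgroup. We claim that $\fY\to\fX$ is \'etale. By \ref{free} (ii) this depends only on the action of $G$ on $Y_0$. We may therefore replace $C$ by a complete algebraically closed extension with the same residue field and with value group $\mathbb R_{>0}$. Then $\rho\in|C|$, so \ref{normal} forces $\rho=1$. The claim follows from \ref{radius} (ii).

Now let $G$ be any finite quotient of $\pi_1(X)$, and let $O_p(G)$ be its largest normal $p$-subgroup. By the claim, $\pi_1(X)\to G/O_p(G)$ factors through $\spe$. So the image of $\ker(\spe)$ in $G$ lies in $O_p(G)$.
\end{proof}

\begin{rmk}
The kernel can be infinite. For a formal abelian scheme of dimension $d$ whose special fiber has $p$-rank $r$, it is $\mathbb Z_p^{2d-r}$.

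Some hypothesis on $X_0$ is necessary. For a curve of genus $g\geq2$ the kernel is non-trivial, because the $p$-rank of $X_0$ is at most $g$. Suppose that it were pro-$p$. Then for $\ell\neq p$ there would be a finite $\F_\ell[\pi_1(X)]$-module $M\neq0$ in which the kernel has no non-zero invariants. All the cohomology of $M$ would vanish, whereas its Euler characteristic is $(2-2g)\dim M$.
\end{rmk}

\section{Finiteness of the fundamental group}

\subsection{Linear bounds for cohomology}

If $\LL$ is an $\F_p$-local system and $\sF$ is a coherent sheaf on a $k$-scheme, then $\LL\otimes\sF=\LL\otimes_{\F_p}\sF$ is again a coherent sheaf. We write $h^i$ for the dimension of $H^i$.

\begin{lem}\label{coherent}
Let $S$ be a proper $k$-scheme and $\sF$ a coherent sheaf on $S$. There is a constant $c$ such that $h^i(S,\LL\otimes\sF)\leq c\,r$ for every $i$ and every $\F_p$-local system $\LL$ of rank $r$ on $S$.
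\end{lem}

\begin{proof}
We use induction on the dimension $n$ of the support of $\sF$. The case $n=0$ is clear. After filtering $\sF$, we may assume that $S$ is integral of dimension $n>0$.

Let $\sF$ have generic rank $m$. There is a coherent sheaf with maps to $\sF$ and to $\sO_S^m$ which are isomorphisms at the generic point. The induction hypothesis applies to their kernels and cokernels. Hence there is a constant $c_{\sF}$, independent of $\LL$, such that
\begin{equation}\label{compare}
\bigl|h^i(S,\LL\otimes\sF)-m\,h^i(S,\LL\otimes\sO_S)\bigr|\leq c_{\sF}\,r.
\end{equation}

Apply this to $F_*\sO_S$, where $F$ is the absolute Frobenius. This sheaf has generic rank $p^n$. On the other hand $\LL\otimes F_*\sO_S\cong F_*(\LL\otimes\sO_S)$, and $F_*$ does not change $h^i$ because $k$ is perfect. We obtain
\[
(p^n-1)\,h^i(S,\LL\otimes\sO_S)\leq c_{F_*\sO_S}\,r.
\]
This proves the lemma for $\sO_S$, and \eqref{compare} then proves it for every $\sF$.
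\end{proof}

\begin{thm}\label{linear}
Let $\fX$ be a connected smooth proper formal scheme over $\sO_C$. There is a constant $c$ such that, for every $i$ and every $\F_p$-local system $\LL$ on $X_0$,
\[
h^i(X,\LL)\leq\sum_jh^{i-j}(X_0,\LL\otimes\Omega^j_{X_0})\leq c\cdot\rk\LL.
\]
\end{thm}

\begin{proof}
The second inequality is \ref{coherent}. For the first, we regard $\LL$ as a local system on $\fX$. Let $C^\flat$ be the tilt of $C$, so that $C^\flat=C$ in characteristic $p$. We construct a perfect complex $K$ of $\sO_{C^\flat}$-modules with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $R\Gamma(X,\LL)$ is the fiber of $\varphi-1$, for a Frobenius-semilinear endomorphism $\varphi$ of $K\otimes C^\flat$.
\item $h^i(K\otimes^Lk)\leq\sum_jh^{i-j}(X_0,\LL\otimes\Omega^j_{X_0})$.
\end{enumerate}
In characteristic $p$ we take $K=R\Gamma(\fX,\LL\otimes\sO_{\fX})$. Then (a) is the Artin--Schreier sequence, and (b) is base change.

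In characteristic $0$, write $\sO_C=W(\sO_{C^\flat})/\xi$. Let $\Delta$ be the prismatic complex of $\fX$ over $W(\sO_{C^\flat})$, a derived $(p,\xi)$-complete complex on the \'etale site of $\fX$. We use two theorems of Bhatt and Scholze. The Hodge--Tate comparison \cite[Theorem 1.8]{BS} gives $\mathcal H^j(\Delta/\xi)\cong\Omega^j_{\fX}$. The \'etale comparison \cite[Theorem 9.1]{BS} identifies the nearby cycles of $\F_p$ with the fiber of $\varphi-1$ on $(\Delta/p)[1/\xi]$. Put
\[
K=R\Gamma(\fX,\LL\otimes_{\F_p}\Delta/p).
\]
The \'etale comparison and the projection formula give (a). By the Hodge--Tate comparison, $K/\xi$ has a finite filtration with graded pieces $R\Gamma(\fX,\LL\otimes\Omega^j_{\fX}/p)[-j]$. These are perfect over $\sO_{C^\flat}/\xi=\sO_C/p$. Since $K$ is derived $\xi$-complete, it is perfect. Base change of the filtration to $k$ gives (b).

Let $\varphi$ be a Frobenius-semilinear endomorphism of a vector space of finite dimension $n$ over the algebraically closed field $C^\flat$. Then $\varphi-1$ is surjective, and its kernel has dimension at most $n$ over $\F_p$. So (a) and semicontinuity give
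\[
h^i(X,\LL)\leq h^i(K\otimes C^\flat)\leq h^i(K\otimes^Lk),
\]
and we conclude by (b).
\end{proof}

\subsection{Finite presentation}

The counting argument in the next lemma is due to W.~Gasch\"utz \cite{Gas}.

\begin{lem}\label{generation}
Let $\Gamma$ be a profinite group, and let $N$ be a closed normal pro-$p$ subgroup such that $\Gamma/N$ is finitely generated. Suppose that there is a constant $c$ with $h^1(\Gamma,M)\leq c\dim M$ for every simple discrete $\F_p[\Gamma]$-module $M$. Then $\Gamma$ is finitely generated.
\end{lem}

\begin{proof}
Choose an integer $m>c+1$ such that $\Gamma/N$ is generated by $m$ elements. It suffices to show that every finite quotient $G$ of $\Gamma$ is generated by $m$ elements. We use induction on the order of the image $\bar N$ of $N$ in $G$. The case $\bar N=1$ is clear.

Otherwise let $M\subset\bar N$ be a minimal normal subgroup of $G$. It is a simple $\F_p[\Gamma]$-module. By induction $G/M$ has a generating $m$-tuple, and this tuple has $|M|^m$ lifts to $G$. A lift which does not generate $G$ generates a complement to $M$, and each complement contains exactly one lift. The number of complements is at most
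\[
|Z^1(G/M,M)|\leq|M|\cdot|H^1(\Gamma,M)|\leq|M|^{c+1}<|M|^m.
\]
So some lift generates $G$.
\end{proof}

Recall Lubotzky's criterion \cite[Theorem 0.3]{Lub}. A finitely generated profinite group $\Gamma$ is finitely presented if and only if there is a constant $c$ such that $h^2(\Gamma,M)\leq c\dim M$ for every prime $\ell$ and every simple discrete $\F_\ell[\Gamma]$-module $M$.

\begin{thm}\label{presentation}
Let $\fX$ be a connected smooth proper formal scheme over $\sO_C$. If the kernel of $\spe$ is pro-$p$, and in particular if $X_0$ satisfies \textup{(S)}, then $\pi_1(X)$ is finitely presented.
\end{thm}

\begin{proof}
Put $\Gamma=\pi_1(X)$ and $N=\ker(\spe)$. By \cite{LSS}, the fundamental group of a connected proper scheme over an algebraically closed field is finitely presented. So $\Gamma/N=\pi_1(X_0)$ is finitely presented. For a finite $\Gamma$-module $M$, the Cartan--Leray spectral sequence gives
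\[
H^1(\Gamma,M)=H^1(X,M),\qquad H^2(\Gamma,M)\hookrightarrow H^2(X,M).
\]

Let $M$ be a simple $\F_p[\Gamma]$-module. The submodule $M^N$ is non-zero because $N$ is pro-$p$. So $N$ acts trivially, and $M$ is a local system on $X_0$. By \ref{linear}, both $h^1(\Gamma,M)$ and $h^2(\Gamma,M)$ are at most $c\dim M$. In particular $\Gamma$ is finitely generated, by \ref{generation}.

Now let $M$ be a simple $\F_\ell[\Gamma]$-module with $\ell\neq p$. Then $H^2(\Gamma,M)=H^2(\Gamma/N,M^N)$, and $M^N$ is $0$ or $M$. Lubotzky's criterion for $\Gamma/N$ bounds the dimension of this group by $c'\dim M$, with $c'$ independent of $\ell$ and $M$. The same criterion then shows that $\Gamma$ is finitely presented.
\end{proof}

\begin{cor}
Suppose that $X_0$ is simply connected and satisfies \textup{(S)}. Put $b_i=\sum_jh^{i-j}(X_0,\Omega^j_{X_0})$. Then $\pi_1(X)$ is a pro-$p$ group, and it has a pro-$p$ presentation with at most $b_1$ generators and $b_2$ relations.
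\end{cor}

\begin{proof}
Combine \ref{kernel} with \ref{linear} for $\LL=\F_p$.
\end{proof}

\subsection{Examples}

Condition (S) obviously holds when $X_0$ has no symmetric differentials. By \ref{norm}, it holds for $X_0$ if and only if it holds for a given connected finite \'etale cover of $X_0$. Here are two further sources of examples.

\begin{prop}\label{examples}
Condition \textup{(S)} holds in the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X_0$ is projective and $\mu_{\max}(\Omega^1_{X_0})\leq0$ for some ample class. This includes the case in which $K_{X_0}$ is numerically trivial and the tangent bundle is semistable.
\item $X_0=X_1\times X_2$, where $X_1$ and $X_2$ satisfy \textup{(S)}.
\end{enumerate}
\end{prop}

\begin{proof}
(i) On such a variety every semistable torsion-free sheaf is strongly semistable \cite[Theorem 2.1]{MR}. So the Harder--Narasimhan factors of $\Omega^1_{X_0}$ are strongly semistable, and their slopes are at most $0$. Outside codimension $2$, the bundle $\Sym^n\Omega^1_{X_0}$ is filtered by tensor products of symmetric powers of these factors. Such products are again strongly semistable \cite[Theorem 3.23]{RR}, and their slopes are at most $0$. Hence $\Sym^n\Omega^1_{X_0}$ has no subsheaf $\sO(D)$ with $D$ effective and non-zero.

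(ii) Let $s$ be a symmetric differential which vanishes along a prime divisor $D$. After exchanging the factors, we may assume that $D$ dominates $X_2$. Let $x\in X_2$ be general, and let $v$ be a tangent vector at $x$. The homogeneous parts of the function $s(-,v)$ on $TX_1$ vanish along the divisor $D_x\subset X_1$, so they are zero. Thus $s=0$.
\end{proof}

\subsection{Fibrations over a projective variety}

\begin{thm}\label{fibration}
Assume that $C$ has characteristic $0$. Let $f\colon X\to S$ be a surjective morphism from a connected smooth proper rigid space to a projective variety. Let $s\in S(C)$ be a smooth point over which $f$ is smooth. Suppose that a connected component $F$ of $f^{-1}(s)$ has a smooth proper formal model whose special fiber satisfies \textup{(S)}. Then $\pi_1(X)$ is finitely generated.
\end{thm}

\begin{proof}
We follow the proof of the homotopy sequence in \cite[X, \S1]{SGA1}. By the proper mapping theorem and GAGA, $s$ has a smooth Zariski open neighborhood $S^\circ$ over which $f$ is smooth. Let $Y\to X$ be a connected finite \'etale cover, and let $Y^\circ$ be the preimage of $S^\circ$. Since $Y$ is normal and connected, $Y^\circ$ is connected \cite{Con}.

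Consider the Stein factorization $Y^\circ\to S_Y\to S^\circ$. The map $Y^\circ\to S^\circ$ is flat with reduced fibers. So over an Artinian neighborhood of a point of $S^\circ$, every function on a connected component of the preimage comes from the base, by induction on the length. By Kiehl's theorem on formal functions \cite{Kie}, $S_Y\to S^\circ$ is therefore finite \'etale. Its fiber over $s$ is the set of connected components of $Y_s$.

Finite \'etale covers of the analytification of an algebraic variety in characteristic $0$ are algebraic \cite[Theorem 3.1]{Lut}. Hence $\pi_1(S^\circ)$ is finitely generated, and so is its open subgroup $\pi_1(S_X)$.

Now let $Y\to X$ be Galois with group $G$, and let $H\subset G$ be the image of $\pi_1(F)$. The group $G$ acts on the connected cover $S_Y\to S_X$. The fiber over the point corresponding to $F$ is the transitive $G$-set $G/H$. An automorphism of a connected cover which fixes a point is trivial. So $H$ is normal in $G$, and $G/H$ is a quotient of $\pi_1(S_X)$. Since $\pi_1(F)$ is finitely generated by \ref{presentation}, the number of generators of $G$ is bounded independently of $Y$.
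\end{proof}

\end{document}
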